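\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\rup}[1]{\lceil #1 \rceil}
\newcommand{\rdn}[1]{\lfloor #1 \rfloor}
\newcommand{\bskm}{\Bs |K_Y+\rup{M}|}
\newcommand{\para}[1]{\par\vspace{6pt}{\bf (#1)}}
\newcommand{\proofof}[1]{\par\vspace{6pt}\noindent{\bf Proof of #1}\par\vspace{3pt}}

\begin{document}

\title[Freeness on normal surfaces]
      {A short proof of Ma\c{s}ek's freeness criterion for normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

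\begin{abstract}
  We give a short proof of Ma\c{s}ek's criterion, stated in terms of Kawachi's
  invariant, for an adjoint linear system on a normal surface with boundary to
  be free at a singular point. We take a minimal divisor for which a certain
  $H^1$ vanishes, and show that it contains an isolated exceptional curve. The
  argument needs no log-canonical threshold and no theorem on base points of
  linear systems on curves.

  We also prove the companion criterion for points of type $D_n$ and $E_n$,
  with no hypothesis on curves, and the sharper bound that Ma\c{s}ek left open
  and Kawachi later established. Neither proof uses the classification of
  singularities.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\subsection*{Contents}

\begin{enumerate}
  \item[0.] Introduction
  \item[1.] Kawachi's invariant and two elementary lemmas
  \item[2.] Criteria of Reider type via a minimal divisor
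\end{enumerate}

\subsection*{Notations}

\begin{tabbing}
99\=9999999999999\=9999999999999999999999999999\kill
  \>$\rup{D}$, $\rdn{D}$ \> $D$ with its coefficients rounded up, resp. down \\
  \>$D_+$     \> $D$ with its negative coefficients replaced by $0$ \\
  \>$f^*D$    \> pull-back in the sense of Mumford \\
  \>$\Bs|L|$  \> base locus \\
  \>$p_a$     \> arithmetic genus
\end{tabbing}


\section{Introduction}

Let $y$ be a singular point of a normal complex surface $Y$, and let $M$ be a
nef and big \Q-divisor for which $L=K_Y+\rup{M}$ is Cartier. The main theorem
of Ma\c{s}ek's paper (\cite[Theorem 8]{masek}) concerns the log-terminal case.
It says that $y$ is not a base point of $|L|$ as soon as
\[
   M^2>(1-\mu)^2\delta_y \quad\text{and}\quad
   M\cdot C\geq 1-\mu \ \text{ for all curves $C$ through $y$}.
\]
Here $\delta_y$ is Kawachi's invariant, and $\mu$ measures the size at $y$ of
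the boundary $\rup{M}-M$.

Our proof takes place on the minimal resolution $f:X\to Y$. Among the effective
divisors $G$ which contain a curve over $y$ and satisfy $H^1(X,f^*L-G)=0$, we
choose a suitable minimal one. Minimality forces $G$ to contain exactly one
curve over $y$. The hypothesis on $M\cdot C$ then forces this curve to be
disjoint from the rest of $G$, so a constant section on it lifts to $X$. Both
steps rest on the same fact: a big divisor has positive intersection with every
nonzero effective nef divisor.

In \S 1 we fix the notation and state the standard results we use. In \S 2 we
compare our argument with the earlier ones, and prove all three freeness
criteria of \cite{masek}. The proof of the main theorem is in (2.5).


\section{Kawachi's invariant and two elementary lemmas}

The ground field is \C. A \emph{curve} is always reduced and irreducible.

\para{1.1}
Let $Y$ be a compact normal algebraic space of dimension two, and let $y\in Y$.
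Let $f:X\to Y$ be the minimal resolution of \emph{all} the singular points of
$Y$; if $y$ is smooth, we blow up $y$ as well. Then $X$ is a smooth projective
surface. Pull-backs and intersection numbers of \Q-Weil divisors on $Y$ are
those of Mumford \cite{mumford}.

Let $F_1,\dots,F_n$ be the components of $f^{-1}(y)$. The \emph{fundamental
cycle} $Z=\sum z_jF_j$ is the least nonzero effective integral cycle with
$Z\cdot F_j\leq 0$ for all $j$; it has all $z_j\geq 1$. The \emph{canonical
cycle} $\Delta=\sum a_jF_j$ is the part of $f^*K_Y-K_X$ lying over $y$.

\begin{definition}
  \emph{Kawachi's invariant} is $\delta_y=-(Z-\Delta)^2$.
\end{definition}

By minimality, $K_X$ has nonnegative degree on the curves over a singular
point. Hence $f^*K_Y-K_X$ is effective over every singular point.

\para{1.2}
Throughout, $M$ is a nef and big \Q-Weil divisor on $Y$ such that
$L=K_Y+\rup{M}$ is Cartier. Put
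\[
   B=\rup{M}-M,\qquad H=f^*M,\qquad \Gamma=f^*(K_Y+B)-K_X .
\]
Then $H$ is nef and big, and
\begin{equation}\label{eq:L}
   f^*L=K_X+H+\Gamma .
\end{equation}
The coefficients of $\Gamma$ are $\geq 0$, except possibly along $F_1$ when $y$
is smooth. They are $<1$ along the curves not contracted by $f$. We write the
coefficient along $F_j$ as $1-\lambda_j$. Thus $\lambda_j=1-a_j-b_j'$, where
$b'_j\geq 0$ is the coefficient of $F_j$ in $f^*B$.

\begin{definition}[{\cite[(2.3), (2.4)]{masek}}]
  The triple $(Y,B,y)$ is \emph{log-terminal} if all $\lambda_j>0$. In that
  case all $a_j<1$, and $\mu$ denotes the largest $t\geq 0$ for which
  $f^*B\geq t(Z-\Delta)$.
\end{definition}

In the log-terminal case $b_j'\geq\mu(z_j-a_j)\geq\mu(1-a_j)$, so that
\begin{equation}\label{eq:lambda}
   0<\lambda_j\leq(1-\mu)(1-a_j).
\end{equation}
In particular $\mu<1$, and $\lambda_j\leq 1-\mu$ if $y$ is singular.

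\para{1.3}
Besides adjunction and duality on a curve, we use three standard facts about a
\Q-divisor $R$ on a smooth projective surface $X$.
\begin{enumerate}
  \item[(a)] (Riemann--Roch.) If $R^2>0$ and $R$ has positive intersection with
    some nef divisor, then $R$ is big.
  \item[(b)] (Kodaira's lemma, \cite[\S 2.2]{laz}.) $R$ is big if and only if
    it is the sum of an ample and an effective \Q-divisor.
  \item[(c)] (Kawamata--Viehweg vanishing, \cite[Lemma 1.1]{el}.) If $R$ is nef
    and big, then $H^1(X,K_X+\rup{R})=0$. On a surface no normal crossing
    condition is required.
\end{enumerate}
By \eqref{eq:L} and (c), for every \Q-divisor $T$ on $X$,
\begin{equation}\label{eq:van}
   H-T \text{ nef and big}\ \implies\ H^1(X,f^*L-\rdn{\Gamma+T})=0 .
\end{equation}

\para{1.4}
The following two observations are well known.

\begin{Lemma}\label{lemma:lift}
  Let $G$ be an effective integral divisor with $H^1(X,f^*L-G)=0$. If some
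  connected component $G_0$ of $G$ is supported in $f^{-1}(y)$, then
  $y\notin\Bs|L|$.
\end{Lemma}

\begin{proof}
  Since $L$ is Cartier, $f^*L$ is trivial on $G_0$. The section of $f^*L|_G$
  which is $1$ on $G_0$ and $0$ on $G-G_0$ lifts to $H^0(X,f^*L)=H^0(Y,L)$, and
  the lift does not vanish at $y$.
\end{proof}

\begin{Lemma}\label{lemma:pos}
  Let $P$ be a big and $V$ an effective \Q-divisor on $X$. If
  \[
      P\cdot C\leq 0\leq (P+V)\cdot C
  \]
  for every component $C$ of $V$, then $V=0$.
\end{Lemma}

\begin{proof}
  The inequalities show that $V$ has nonnegative degree on each of its
  components, so $V$ is nef. They also give $P\cdot V\leq 0$. But $P$ is ample
  plus effective, so $P\cdot V>0$ unless $V=0$.
\end{proof}


\section{Criteria of Reider type via a minimal divisor}

\para{2.1}
At smooth points and rational double points, the criterion for \Q-divisors is
due to Ein and Lazarsfeld (\cite[Theorem 2.3]{el}). Kawachi and Ma\c{s}ek
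\cite{km} treated integral $M$ on any normal surface. Kawachi \cite{kawachi96}
then announced a criterion for \Q-divisors with the bound
$M\cdot C\geq(1-\mu)\delta_y/2$. Ma\c{s}ek \cite{masek} reported that its proof
was incomplete, recorded it as an open problem, and proved the three theorems
stated in (2.2). Kawachi settled the problem in \cite{kawachi98}. Reider-type
theorems of a different form, for general zero-dimensional subschemes, are due
to Langer \cite{langer} and to Enokizono \cite{enokizono}.

The proofs in \cite{masek} and \cite{kawachi98} share one plan. After reducing
to a surface with a single singular point, they construct a very singular
divisor and scale it to the first threshold at which a coefficient $1$ appears
near $f^{-1}(y)$. They apply a strengthened vanishing theorem and distinguish
two cases. In the harder case only non-exceptional curves reach the threshold,
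and a section has to be found on one of them. This takes Hartshorne's theorem
on base points on Gorenstein curves and an estimate for a degree. The statement
for types $D_n$ and $E_n$ is then read off from the classification of
log-canonical pairs with reduced boundary.

We keep the opening of that plan: Theorem \ref{thm:notlt} is proved in the
usual way, and the bigness argument in Lemma \ref{lemma:T} comes from
\cite{km, masek}. The rest of the proof of the main theorem is replaced by the
two steps of (2.5), and the classification by the computation in (2.6). Removing
curves one at a time while preserving the vanishing of $H^1$ is an old device,
used by Laufer, Miyaoka and Sakai and in \cite{km}; see
\cite[\S 3]{enokizono} for a systematic treatment and references. The point
here is to forbid the removal of the last curve over $y$, and to apply Lemma
\ref{lemma:pos} once with that curve and once without it.

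\para{2.2}
We keep the notation and assumptions of (1.1) and (1.2). The following are
Theorems 7, 8 and 9 of \cite{masek}; the second is the main one.

\begin{Theorem}\label{thm:notlt}
  The system $|K_Y+\rup{M}|$ is free at $y$ whenever $(Y,B,y)$ fails to be
  log-terminal.
\end{Theorem}

For the other two we assume:
\begin{equation}\label{eq:hyp}
  \text{$y$ is singular,\quad $(Y,B,y)$ is log-terminal,\quad and\quad}
  M^2>(1-\mu)^2\delta_y . \tag{$*$}
\end{equation}

\begin{Theorem}\label{thm:main}
  If \eqref{eq:hyp} holds and $M\cdot C\geq 1-\mu$ for all curves $C$ through
  $y$, then $y\notin\bskm$.
\end{Theorem}

\begin{Theorem}\label{thm:fork}
  If \eqref{eq:hyp} holds and one of the $F_j$ meets three others, then
  $y\notin\bskm$. This applies to every point of type $D_n$ or $E_n$.
\end{Theorem}

For type $D_n$, both \cite{masek} and \cite{kawachi98} assume in addition that
$M\cdot C>0$ for all $C$ through $y$. The statement without that assumption was
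announced in \cite{kawachi96}.

\para{2.3}
The first theorem needs only Lemma \ref{lemma:lift}.

\proofof{Theorem \ref{thm:notlt}}

The divisor $G=\rdn{\Gamma}$ is effective, is contracted by $f$, and contains
some $F_j$. So one of its connected components lies over $y$. Apply
\eqref{eq:van} with $T=0$, and Lemma \ref{lemma:lift}. \qed

\para{2.4}
From now on we assume \eqref{eq:hyp}. Thus $\Gamma\geq 0$, and $\Gamma$ has
coefficient $<1$ along every curve that meets $f^{-1}(y)$. The bound on $M^2$
is used only in the next lemma.

\begin{Lemma}\label{lemma:T}
  There is a \Q-divisor $T\geq\sum\lambda_jF_j$ such that $H-T$ is ample.
\end{Lemma}

\begin{proof}
  Let $W=(1-\mu)(Z-\Delta)$. Then $(H-W)^2=M^2-(1-\mu)^2\delta_y>0$ and
  $(H-W)\cdot H=M^2>0$, so $H-W$ is big. By Kodaira's lemma, $H-T$ is ample for
  some $T\geq W$. Finally $W\geq\sum\lambda_jF_j$ by \eqref{eq:lambda}, because
  $z_j\geq 1$.
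\end{proof}

\para{2.5}
Fix such a divisor $T$.

\proofof{Theorem \ref{thm:main}}

Consider the integral divisors $G$ such that
\[
   0\leq G\leq\Gamma+T,\qquad G \text{ contains some } F_j,\qquad
   H^1(X,f^*L-G)=0 .
\]
By \eqref{eq:van}, $\rdn{\Gamma+T}$ is one of them. Choose a \emph{minimal}
one, $G$, and put
\[
   U=(G-\Gamma)_+,\qquad P=H-U .
\]
Since $U\leq T$, the divisor $P$ is big. Every component of $U$ is a component
of $G$, and every component of $G$ meeting $f^{-1}(y)$ is a component of $U$.
If $C$ is a component of $U$, then $U-(G-\Gamma)$ is effective and does not
contain $C$, so \eqref{eq:L} gives
\begin{equation}\label{eq:deg}
   P\cdot C\leq (H+\Gamma-G)\cdot C=(f^*L-K_X-G)\cdot C .
\end{equation}

\vspace{4pt}

\textbf{Step 1:} \emph{$G$ contains only one curve over $y$.}

We have $U\neq 0$, and $P+U=H$ is nef. By Lemma \ref{lemma:pos}, $U$ has a
component $F$ with $P\cdot F>0$. For any such $F$, consider the sequence
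\[
  0\to\Ocal_X(f^*L-G)\to\Ocal_X(f^*L-G+F)\to\omega_F(f^*L-K_X-G)\to 0 .
\]
By \eqref{eq:deg} and duality on $F$, the last term has no $H^1$. Hence neither
has the middle term. Since $G$ is minimal, $A=G-F$ contains none of the $F_j$.

So $F$ is the only curve over $y$ in $G$, say $F=F_1$, and it has multiplicity
one. This determines $F$, and therefore
\begin{equation}\label{eq:rest}
   P\cdot C\leq 0 \quad\text{for every component $C\neq F_1$ of $U$.}
\end{equation}
Moreover \eqref{eq:deg} and adjunction give
\begin{equation}\label{eq:adj}
   P\cdot F_1\leq 2-2p_a(F_1)-(G-F_1)\cdot F_1 .
\end{equation}
The left side is positive, so $A\cdot F_1\leq 1$.

\vspace{4pt}

\textbf{Step 2:} \emph{this curve is disjoint from the rest of $G$.}

Let $V=U-\lambda_1F_1$, which is $U$ with its $F_1$-term deleted. A component
$C$ of $V$ lies in $A$, so $C\cdot F_1$ is $0$ or $1$. If it is $1$, then
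$f(C)$ is a curve through $y$, and $H\cdot C\geq 1-\mu\geq\lambda_1$. As $H$ is
nef, in either event
\[
   (P+V)\cdot C=(H-\lambda_1F_1)\cdot C\geq 0 .
\]
By \eqref{eq:rest} and Lemma \ref{lemma:pos}, $V=0$. Hence no component of $A$
meets $f^{-1}(y)$. So $F_1$ is a connected component of $G$, and Lemma
\ref{lemma:lift} applies. \qed

\begin{Remark}
  The same proof works at a smooth point with $\mult_yB<2$. There
  $\lambda_1=2-\mult_yB$, and the hypotheses needed are $M^2>\lambda_1^2$ and
  $M\cdot C\geq\lambda_1$. The coefficient of $F_1$ in $\Gamma$ may be negative,
  but $\Supp U\subset\Supp G$ still holds because $F_1\leq G$. This is the
  smooth case of the theorem of Ein and Lazarsfeld.
\end{Remark}

\para{2.6}
When the dual graph has a fork, the central curve can be isolated directly.

\proofof{Theorem \ref{thm:fork}}

Say $F_1$ meets $F_2$, $F_3$ and $F_4$. Since $T\geq\lambda_1F_1$, there is a
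rational $c\in(0,1]$ for which $F_1$ has coefficient exactly $1$ in the
effective divisor $\Theta=\Gamma+cT$. The divisor $H-cT=(1-c)H+c(H-T)$ is
ample, so by \eqref{eq:L}
\[
   (K_X+\Theta)\cdot F_j=-(H-cT)\cdot F_j<0\qquad\text{for all } j .
\]
For $j=1$, adjunction turns this into $(\Theta-F_1)\cdot F_1<2$.

For $j=2,3,4$, let $w_j=-F_j^2$, and let $\theta_j$ be the coefficient of $F_j$
in $\Theta$. We have $K_X\cdot F_j\geq\max\{0,w_j-2\}\geq\frac12w_j-1$. Hence
\[
   0>(K_X+\Theta)\cdot F_j\geq(\tfrac12w_j-1)+1-\theta_jw_j ,
\]
that is, $\theta_j>\frac12$.

Suppose that a component of $\Theta-F_1$ with coefficient $\geq 1$ meets $F_1$.
At least two of $F_2,F_3,F_4$ are different from it, so
$(\Theta-F_1)\cdot F_1>1+\frac12+\frac12$, a contradiction. Thus $F_1$ is a
connected component of $\rdn{\Theta}$. Apply \eqref{eq:van} to $cT$, and Lemma
\ref{lemma:lift}. \qed

\para{2.7}
This completes the proofs of the three theorems. As a complement, we show that
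Lemma \ref{lemma:pos} also answers the open problem of \cite[(2.1)]{masek},
whose other cases are covered by Theorem \ref{thm:notlt} and the Remark in
(2.5). Kawachi's solution (\cite[Corollary 7]{kawachi98}) uses the
classification and computations with the determinants of chains.

\begin{Proposition}\label{prop:sharp}
  Assume \eqref{eq:hyp}, and let $\lambda=\min_j\lambda_j$.
  \begin{enumerate}
    \item[(a)] If $M\cdot C\geq\lambda$ for all curves $C$ through $y$, then
      $y\notin\bskm$.
    \item[(b)] $\lambda\leq(1-\mu)\delta_y/2$.
  \end{enumerate}
\end{Proposition}

\noindent\emph{Proof of (a).}
Step 1 of (2.5) used no hypothesis on curves, so we keep $G=A+F_1$, $U$ and
$P$. By Lemma \ref{lemma:lift} it suffices to rule out $A\cdot F_1=1$. Suppose
it holds. Renumber the other $F_j$ so that $F_1,\dots,F_k$ is a path in the
dual graph with $\lambda_k=\lambda$. For $1\leq i\leq k$ put
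\[
   G_i=A+F_1+\dots+F_i,\qquad U_i=(G_i-\Gamma)_+,\qquad P_i=H-U_i .
\]
Then $U_i=U+\lambda_2F_2+\dots+\lambda_iF_i\leq T$, so $P_i$ is big. As in
\eqref{eq:adj},
\[
   P_i\cdot F_l\leq 2-2p_a(F_l)-(G_i-F_l)\cdot F_l \qquad (l\leq i).
\]
For $l<i$ the right side is $\leq 0$, because $F_l$ meets two other components
of $G_i$. Together with \eqref{eq:rest}, this shows that $P_i\cdot C\leq 0$ for
every component $C\neq F_i$ of $U_i$. By Lemma \ref{lemma:pos},
$P_i\cdot F_i>0$. So $p_a(F_i)=0$, whence $F_i^2\leq-2$, and
$(G_i-F_i)\cdot F_i\leq 1$.

Thus, for $i\geq 2$, the curve $F_i$ meets $G_{i-1}$ only once, on $F_{i-1}$.
It follows that the chain $\Pi=F_1+\dots+F_k$ satisfies $\Pi\cdot A=1$ and
$\Pi\cdot F_l\leq 0$ for $l\leq k$.

Now $V=U_k-\lambda\Pi$ is effective and does not contain $F_k$. By what we have
just shown and the hypothesis on curves, each of its components $C$ satisfies
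\[
   P_k\cdot C\leq 0\leq(H-\lambda\Pi)\cdot C=(P_k+V)\cdot C .
\]
Lemma \ref{lemma:pos} gives $V=0$. This is absurd, since $V$ contains the
component of $A$ that meets $F_1$. \qed

\vspace{5pt}

\noindent\emph{Proof of (b).}
Let $\alpha=\min_j(1-a_j)$, so that $\lambda\leq(1-\mu)\alpha$ by
\eqref{eq:lambda}. Since $z_j-a_j\geq z_j(1-a_j)$, we have
$Z-\Delta\geq\alpha Z$. Put $m=-Z^2$ and $s=-Z\cdot(Z-\Delta)$. As
$Z\cdot F_j\leq 0$ for all $j$, we get $s\geq\alpha m>0$. Also
$s=-Z\cdot(Z+K_X)$ is an even integer, so $s\geq 2$. The intersection form on
the $F_j$ is negative definite, so the Cauchy--Schwarz inequality gives
$2\alpha m\leq s^2\leq m\delta_y$. Hence $\alpha\leq\delta_y/2$. \qed


\end{document}
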